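\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tgt}{Tgt}

\title{A short proof of the regularity of difference divisors}
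\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an odd prime $p$, Zhu proved that the difference divisors on unitary and GSpin Rapoport--Zink spaces of hyperspecial level are regular, and determined their points, their formally smooth loci and the tangent spaces of their special fibers. We give a short proof of the whole theorem. The main step applies Grothendieck--Messing theory to an infinitesimal neighborhood of a special divisor, and gives a congruence for the equation of the next difference divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\N$ be a unitary or GSpin Rapoport--Zink space of hyperspecial level. A nonzero special quasi-homomorphism $x$ defines a divisor $\Z(x)$ on $\N$ (\cite{KR11}, \cite{LZ22b}). This divisor is usually singular, and Terstiege \cite{Ter11,Ter13a} studied it in low dimension by writing it as a sum of difference divisors. For unitary spaces over $\mathbb{Q}_p$, he showed in \cite{Ter13b} that difference divisors are regular in every dimension. That proof is an induction on the dimension, and it depends on \cite[Theorem 10.7]{RTZ13}, which is a computation with windows.

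Zhu \cite{Zhu} replaced windows by deformation theory. This allowed him to treat unitary spaces over any $p$-adic field and all GSpin spaces over $\mathbb{Q}_p$, for $p$ odd. His is the only proof we know in this generality, and our purpose is to give a simpler one.

\subsection{Main results}
Let $p$ be odd and $n\geq2$. Let $F/\mathbb{Q}_p$ be a finite extension with uniformizer $\varpi$ and residue field of cardinality $q$. Let $W=\OO_{\breve F}$, with residue field $\FF=\overline{\FF}_p$, and put $W_2=W/\varpi^2$. In the unitary case, $\N$ is the Rapoport--Zink space of signature $(1,n-1)$ for the unramified quadratic extension $E/F$. In the GSpin case, we take $F=\mathbb{Q}_p$ and $\varpi=p$, and $\N$ is attached to a self-dual quadratic lattice of rank $n+1$. In both cases $\VV$ denotes the space of special quasi-homomorphisms, and the difference divisor of a nonzero $x\in\VV$ is
\[
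\D(x)=\Z(x)-\Z(\varpi^{-1}x).
\]
The definitions are recalled in \S\ref{review}. We prove the following result, which is \cite[Theorem 1.2.1]{Zhu}.

\begin{theorem}[Zhu]\label{main}
In either case, let $x\in\VV$ be a nonzero vector of integral norm.
\begin{itemize}
\item[(i)] The divisors $\D(x)$ and $\Z(x)$ have the same $\FF$-points.
\item[(ii)] The formal scheme $\D(x)$ is regular. At $z\in\D(x)(\FF)$, it is formally smooth over $W$ of relative dimension $n-2$ exactly when $z\notin\Z(\varpi^{-1}x)(\FF)$ and $z$ lifts to $\Z(x)(W_2)$.
\item[(iii)] At every $z\in\Z(x)(\FF)$, the two special fibers have the same tangent space:
\[
\Tgt_z(\D(x)_{\FF})=\Tgt_z(\Z(x)_{\FF}).
\]
\end{itemize}
\end{theorem}

For $z\in\N(\FF)$, let $R$ be the complete local ring of $\N$ at $z$ and $\m$ its maximal ideal. Let $f_x,d_x\in R$ be equations of $\Z(x)$ and $\D(x)$. The main step is the following congruence.

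\begin{theorem}\label{congruence}
Let $x\in\VV$ be nonzero and $z\in\Z(x)(\FF)$. There is a unit $u\in R^\times$ such that
\[
d_{\varpi x}\equiv u\varpi \pmod{f_x^{\,q-1}}.
\]
\end{theorem}

Since $q\geq3$, this refines the congruence modulo $\m^2$ obtained in \cite[\S5.4]{Zhu}.

\begin{example}
The model for Theorem \ref{congruence} is the formal multiplicative group. There multiplication by $p$ sends a coordinate $f$ to $(1+f)^p-1$, and
\[
\frac{(1+f)^p-1}{f}=p\cdot(\text{unit})+f^{p-1}\qquad\text{in }\mathbb{Z}_p[[f]].
\]
\end{example}

\subsection{Strategy and novelty of the proof}
The special divisor $\Z(x)$ is cut out in the thickening $f_x^{\,q}=0$ by an ideal with divided powers. On this thickening, the obstruction to lifting $\varpi x$ is $\varpi$ times the obstruction to lifting $x$. Hence
\[
(f_xd_{\varpi x},\,f_x^{\,q})=(\varpi f_x,\,f_x^{\,q}),
\]
and cancelling $f_x$ gives Theorem \ref{congruence}. This argument involves neither the polarization nor the tensors, so one proof serves both cases. Applied to $\varpi^{-1}x$, it proves all of Theorem \ref{main} at the points of $\Z(\varpi^{-1}x)$. At the other points of $\Z(x)$ we need only that $f_x\notin\m^2$, and we check this on $W_2$-valued points.

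Several ingredients come from earlier work. The separation into these two kinds of points appears in both \cite{Ter13b} and \cite{Zhu}. Both papers also show that replacing $x$ by $\varpi x$ multiplies the equation by $\varpi$ on an auxiliary subscheme. Terstiege uses a regular divisor whose special fiber lies in $\Z(x)$ (\cite[Lemma 2.11]{Ter13a} and its extension in \cite{Ter13b}), and Zhu uses $W$-valued points \cite[\S5.2]{Zhu}. The obstruction on the first order neighborhood of $\Z(x)$, and its linearity, are the basis of Howard's proof of linear invariance \cite{How19}. The statement $f_x\notin\m^2$ is an analogue of a result of Ogus on K3 surfaces \cite[\S2]{Ogu79}. Our proof of it condenses the computations with Hodge filtrations in \cite[\S4, \S5.3]{Zhu}, with the Clifford relation in place of strong divisibility.

What we add is the use of the thickening $f_x^{\,q}=0$, followed by the cancellation of $f_x$. This computes $d_{\varpi x}$ without any information on the singularities of $\Z(x)$. We therefore need no induction, either on $n$ or along the sequence $\D(\varpi^ax)$. We also avoid the formula for the equations at $W$-valued points, the lemmas recovering a power series from such values, the comparison of numerical invariants, and the preliminary study of the smooth locus of special cycles (\cite[\S4--\S5.3]{Zhu}).

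No result of \cite{Zhu}, \cite{RTZ13} or Terstiege's papers is used below. We quote the formal smoothness of $\N$, the fact that $\Z(x)$ is a divisor (which is needed to define $\D(x)$), Dieudonn\'e theory, and Grothendieck--Messing theory together with its standard GSpin form.

\subsection{The structure of the paper}
Section \ref{review} contains the definitions. Section \ref{deformation} states the deformation theory that we quote and describes the lifts of a point to $W_2$. Both theorems are proved in \S\ref{regularity}.

\subsection{Notations}
A \emph{formal $\OO_F$-module} is a formal $p$-divisible group with a strict action of $\OO_F$. Dieudonn\'e modules and crystals are covariant. They are taken relative to $\OO_F$, as are heights and polarizations. The Verschiebung is written $\Ver$. A \emph{line} (resp.\ \emph{hyperplane}) in a free module is a direct summand of rank (resp.\ corank) one. Our formal schemes are locally formally of finite type over $W$, so regularity can be checked on the complete local rings at $\FF$-points. Formal smoothness at a point refers to the same rings.

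\section{Special cycles on Rapoport--Zink spaces}\label{review}

\subsection{Rapoport--Zink spaces}
In each case we describe $\N$, the space $\VV$, and two formal $\OO_F$-modules $Y$ and $X$ over $\N$.

\subsubsection{The unitary case}
Let $\phi_0,\phi_1:\OO_E\to W$ be the two $\OO_F$-embeddings. Consider formal $\OO_F$-modules of dimension $r+s$ and height $2(r+s)$, equipped with an action of $\OO_E$ and a principal polarization whose Rosati involution is the conjugation on $\OO_E$. Such an object has signature $(r,s)$ if the $\phi_0$- and $\phi_1$-eigenspaces of its Lie algebra have ranks $r$ and $s$.

Fix a supersingular object $\mathbb{X}$ of signature $(1,n-1)$ over $\FF$. The space $\N$ classifies objects of this signature together with a quasi-isogeny of height zero to $\mathbb{X}$, defined modulo $\varpi$ and respecting the action and the polarization (\cite{RZ96}, \cite[\S2]{KR11}, \cite{Mih22}). Let $X$ be the universal object. Let $\overline{\mathbb{Y}}$ be the object of signature $(0,1)$ over $\FF$, and let $Y$ be the pullback to $\N$ of its canonical lift to $W$. Finally, $\VV=\Hom_{\OO_E}(\overline{\mathbb{Y}},\mathbb{X})\otimes\mathbb{Q}$, with the hermitian form defined by the polarizations.

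\subsubsection{The GSpin case}
Let $V$ be a self-dual quadratic $\mathbb{Z}_p$-lattice of rank $n+1$. The basic local Shimura datum for $\mathrm{GSpin}(V)$ gives a supersingular $p$-divisible group $\mathbb{X}$ over $\FF$ with crystalline tensors, and a Rapoport--Zink space of Hodge type (\cite[\S4]{HP17}, \cite{Kim18}). We let $\N$ be a connected component of this space, as in \cite[\S4.5]{LZ22b}, and we take both $X$ and $Y$ to be the universal $p$-divisible group. The space $\VV\subset\End(\mathbb{X})\otimes\mathbb{Q}$ consists of the Frobenius invariants of the isocrystal $V\otimes W[1/p]$. Its quadratic form is $x\mapsto x\circ x\in\mathbb{Q}_p$.

\medskip
By the references just given, $\N$ is in both cases formally smooth over $W$ of relative dimension $n-1$. Its complete local ring at $z\in\N(\FF)$ is therefore
\[
R\simeq W[[t_1,\dots,t_{n-1}]],\qquad \m=(\varpi,t_1,\dots,t_{n-1}).
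\]

\subsection{Special cycles and difference divisors}
By the framing and the rigidity of quasi-homomorphisms, each $x\in\VV$ determines a quasi-homomorphism $Y\to X$ over every scheme mapping to $\N$. We denote it again by $x$.

\begin{definition}
The special cycle $\Z(x)\subset\N$ is the closed formal subscheme on which $x:Y\to X$ is a homomorphism.
\end{definition}

For $x\neq0$ this is an effective Cartier divisor, empty if the norm of $x$ is not integral. See \cite[Proposition 3.5]{KR11} and \cite[\S2]{LZ22a} for the unitary case, and \cite[Proposition 4.10.1]{LZ22b} for the GSpin case. Its ideal in $R$ thus has a nonzero generator $f_x$, which lies in $\m$ if and only if $z\in\Z(x)(\FF)$. Since $\Z(\varpi^{-1}x)\subset\Z(x)$, the element $f_{\varpi^{-1}x}$ divides $f_x$.

\begin{definition}
For $x\neq0$, the difference divisor $\D(x)$ is the effective Cartier divisor $\Z(x)-\Z(\varpi^{-1}x)$. Its equation at $z$ is $d_x=f_x/f_{\varpi^{-1}x}$.
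\end{definition}

\section{Deformation theory}\label{deformation}

\subsection{Grothendieck--Messing theory}\label{gm-section}
Let $A$ be a local artinian $W$-algebra with residue field $\FF$, and let $J$ be a proper ideal. An $\OO_F$-pd-structure on $J$ (\cite[Definition B.5.1]{FGL08}) is a map $\gamma:J\to J$ such that, for $a,b\in J$ and $c\in A$,
\begin{gather*}
\varpi\gamma(a)=a^q,\qquad \gamma(ca)=c^q\gamma(a),\\
\gamma(a+b)=\gamma(a)+\gamma(b)+\sum_{0<i<q}\varpi^{-1}\binom{q}{i}a^ib^{q-i}.
\end{gather*}
If $J^q=0$, then $\gamma=0$ satisfies these identities and is nilpotent. We call it the \emph{zero structure}. Every homomorphism of such pairs $(A,J)$ respects the zero structures. For $F=\mathbb{Q}_p$, the zero structure consists of the usual divided powers $a^{[i]}=a^i/i!$ for $i<p$ and $a^{[i]}=0$ for $i\geq p$.

The next theorem is due to Grothendieck and Messing for $F=\mathbb{Q}_p$ \cite[Chapter V, Theorem 1.6]{Mes72}. For general $F$ see \cite[Appendix B]{FGL08} and \cite[\S3]{ACZ16}, and for polarizations \cite[\S11.1]{Mih22}. It requires no compatibility between $\gamma$ and the divided powers on $\varpi W$.

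\begin{theorem}\label{gm}
Suppose that $J$ has a nilpotent $\OO_F$-pd-structure. The Dieudonn\'e crystal gives an $\OO_F$-linear functor $G\mapsto\DD(G)(A)$ from formal $\OO_F$-modules over $A/J$ to finite free $A$-modules. It commutes with base change along pd-morphisms and has the following properties.
\begin{itemize}
\item[(a)] A lift $\widetilde G$ of $G$ to $A$ has a Hodge filtration $\Fil\widetilde G\subset\DD(G)(A)$, with quotient $\Lie\widetilde G$. This identifies the lifts of $G$ with the direct summands lifting $\Fil G\subset\DD(G)(A/J)$.
\item[(b)] Given lifts $\widetilde G$ and $\widetilde H$, a homomorphism $y:G\to H$ lifts to $\widetilde G\to\widetilde H$ if and only if $\DD(y)(\Fil\widetilde G)\subset\Fil\widetilde H$.
\item[(c)] A principal polarization of $G$ induces a perfect alternating pairing on $\DD(G)(A)$. It lifts to $\widetilde G$ if and only if $\Fil\widetilde G$ is Lagrangian.
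\end{itemize}
\end{theorem}

We use only zero structures. Since $q\geq3$, the canonical structure $\gamma(\varpi c)=\varpi^{q-1}c^q$ on $\varpi W$ induces the zero structure on $\varpi W_2$. So if $G$ is defined over $\FF$ and has Dieudonn\'e module $M$, then
\[
\DD(G)(W_2)=M/\varpi^2M,\qquad \Fil G=\Ver M/\varpi M.
\]

From now on $z\in\N(\FF)$ is fixed, and $N$ and $M$ are the Dieudonn\'e modules of $Y_z$ and $X_z$. An element $x\in\VV$ induces a map $x:N[1/p]\to M[1/p]$ which commutes with the injective operator $\Ver$. By Dieudonn\'e theory,
\begin{equation}\label{points}
z\in\Z(x)(\FF)\iff x(N)\subset M.
\end{equation}

\subsection{The unitary case}
The action of $\OO_E$ gives decompositions $M=M_0\oplus M_1$ and $N=N_0\oplus N_1$ into $\phi_0$- and $\phi_1$-eigenspaces, and $\Ver$ exchanges the two indices. The signature conditions show that $\Ver M_1$ has colength one in $M_0$ and that $\Ver N_1=N_0$.

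\begin{lemma}\label{deformu}
Let $P\subset M_0/\varpi^2M_0$ be a hyperplane lifting $\Ver M_1/\varpi M_0$. There is a lift $z_P\in\N(W_2)$ of $z$ with the following property: if $z_P\in\Z(x)(W_2)$, then $P$ contains the image of $x(N_0)$.
\end{lemma}

\begin{proof}
By the condition on the Rosati involution, $M_0$ and $M_1$ are isotropic for the polarization pairing, so they are dual to each other. Let $P^\perp\subset M_1/\varpi^2M_1$ be the annihilator of $P$. Then $P\oplus P^\perp$ is an $\OO_E$-stable Lagrangian summand. It lifts $\Fil X_z$, because the latter is also $\OO_E$-stable and Lagrangian and has $\phi_0$-part $\Ver M_1/\varpi M_0$. By Theorem \ref{gm} it defines a lift of $X_z$ with its action and polarization, of signature $(1,n-1)$. With the framing of $z$, this is the point $z_P$. Since $Y$ has signature $(0,1)$, its Hodge filtration over $W_2$ is $N_0/\varpi^2N_0$. The stated property now follows from Theorem \ref{gm}(b).
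\end{proof}

\subsection{The GSpin case}
Here $N=M$. We recall the following from \cite[\S4.3, \S4.6]{LZ22b}. That paper uses contravariant modules, and transposition puts its statements in the form below.

The crystalline tensors single out a direct summand $\bV\subset\End_W(M)$ of rank $n+1$. It contains every $x\in\VV$ such that $z\in\Z(x)(\FF)$, and it has a perfect symmetric pairing satisfying the Clifford relation
\begin{equation}\label{clifford}
vw+wv=2(v,w)\qquad(v,w\in\bV).
\end{equation}
There is an isotropic line $\Fil^1\subset\bV/p\bV$ whose elements map $M/pM$ into $\Fil X_z$ and vanish on $\Fil X_z$. In other words, if $\ell\in\bV$ lifts a generator of $\Fil^1$, then
\begin{equation}\label{hodge}
\ell M\subset\Ver M,\qquad \ell(\Ver M)\subset pM.
\end{equation}
Grothendieck--Messing theory for $W_2\to\FF$ takes the following form.

\begin{lemma}[{\cite[Lemma 4.6.2]{LZ22b}, after \cite[Proposition 5.16]{Mad16}}]\label{deformo}
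The lifts of $z$ to $\N(W_2)$ correspond bijectively to the isotropic lines in $\bV/p^2\bV$ lifting $\Fil^1$. If $z\in\Z(x)(\FF)$, a lift lies in $\Z(x)$ if and only if its line is orthogonal to $x$.
\end{lemma}

\section{Regularity of the difference divisor}\label{regularity}

\subsection{Commutative algebra preparation}
A lift of $z$ to $\N(W_2)$ is a local $W$-algebra homomorphism $R\to W_2$. Every such homomorphism kills $\m^2$.

\begin{lemma}\label{algebra}
Let $d\in\m\setminus\m^2$. Then $R/(d)$ is regular, and exactly one of the following holds.
\begin{itemize}
\item[(a)] $R/(d)$ is a power series ring over $W$ in $n-2$ variables. In particular it has a $W_2$-point.
\item[(b)] $d\equiv u\varpi\pmod{\m^2}$ for a unit $u$. In this case $R/(d)$ has no $W_2$-point, so it is not formally smooth over $W$.
\end{itemize}
\end{lemma}

\begin{proof}
The quotient is regular because $d$ is part of a regular system of parameters of $R$. Write $d\equiv a_0\varpi+\sum_{i\geq1}a_it_i\pmod{\m^2}$ with $a_i\in W$. If $a_i$ is a unit for some $i\geq1$, then $d$ can replace $t_i$ as a coordinate, and (a) holds. Otherwise $a_0$ is a unit, which gives the congruence in (b). That congruence implies that every local homomorphism of $W$-algebras $R\to W_2$ sends $d$ to a unit times $\varpi$, which is nonzero.
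\end{proof}

\subsection{Local equations of special divisors}

\begin{proposition}\label{primitive}
If $z\in\Z(x)(\FF)$ and $z\notin\Z(\varpi^{-1}x)(\FF)$, then $f_x\notin\m^2$.
\end{proposition}

\begin{proof}
Suppose that $f_x\in\m^2$. Then every lift of $z$ to $\N(W_2)$ lies in $\Z(x)$. We will deduce that $x(N)\subset\varpi M$, which contradicts the hypothesis by \eqref{points}.

\smallskip
\emph{The unitary case.} Choose a linear form $\alpha:M_0\to W$ with $\alpha^{-1}(\varpi W)=\Ver M_1$, and let $v\in x(N_0)$. For any linear form $\beta:M_0\to W$, the kernel of $\alpha+\varpi\beta$ modulo $\varpi^2$ is a hyperplane lifting $\Ver M_1/\varpi M_0$. Lemma \ref{deformu} gives
\[
\alpha(v)+\varpi\beta(v)\equiv0\pmod{\varpi^2}\qquad\text{for all }\beta.
\]
Taking $\beta=0$ shows that $\alpha(v)\in\varpi^2W$. Varying $\beta$ then shows that $v\in\varpi M_0$. Together these say that $v\in\varpi\Ver M_1$. Hence
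\[
\Ver\bigl(x(N_1)\bigr)=x(N_0)\subset\varpi\Ver M_1,
\]
so $x(N_0)\subset\varpi M_0$ and $x(N_1)\subset\varpi M_1$.

\smallskip
\emph{The GSpin case.} As $\N$ is formally smooth, $z$ has a lift to $W_2$. By Lemma \ref{deformo} there is an $\ell\in\bV$ lifting a generator of $\Fil^1$ with $(\ell,\ell)\equiv0\pmod{p^2}$. We claim that
\begin{equation}\label{verschiebung}
\Ver M=\ell M+pM.
\end{equation}
The inclusion $\supset$ follows from \eqref{hodge}. For the other, choose $\ell'\in\bV$ with $2(\ell,\ell')=1$. By \eqref{clifford} and \eqref{hodge}, every $m\in\Ver M$ satisfies $m=\ell\ell'm+\ell'\ell m\in\ell M+pM$.

If $w\in\bV$ and $(w,\ell)\equiv0\pmod p$, then $\ell+pw$ is again isotropic modulo $p^2$. Lemma \ref{deformo} gives
\[
(x,\ell)+p(x,w)\equiv0\pmod{p^2}\qquad\text{for all such }w.
\]
Taking $w=0$ shows that $(x,\ell)\in p^2W$. Varying $w$ then shows that the image of $x$ in $\bV/p\bV$ lies in $(\Fil^1)^{\perp\perp}=\Fil^1$. Write $x=a\ell+py$ with $a\in W$ and $y\in\bV$. By \eqref{clifford}, both $x\ell+\ell x$ and $\ell^2$ are divisible by $p^2$. Therefore
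\[
x\ell\equiv-\ell x\equiv-p\,\ell y,\qquad px\equiv pa\,\ell\pmod{p^2\End_W(M)}.
\]
With \eqref{verschiebung}, this gives
\[
\Ver(xM)=x(\ell M+pM)\subset p\,\ell M+p^2M=\Ver(pM),
\]
so $xM\subset pM$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{congruence}]
Put $f=f_x\in\m$. Fix $k\geq1$ and let
\[
A=R/(f^qR+\m^k),\qquad J=fA.
\]
Then $J^q=0$, and we give $J$ the zero structure of \S\ref{gm-section}. Let $y$ be either $x$ or $\varpi x$. It is a homomorphism over $A/J$, that is, $f_yA\subset J$. We can therefore form the map of finite free $A$-modules
\[
\theta(y):\ \Fil Y_A\hookrightarrow\DD(Y_{A/J})(A)\xrightarrow{\ \DD(y)\ }\DD(X_{A/J})(A)\twoheadrightarrow\Lie X_A.
\]
Let $I(y)\subset A$ be the ideal generated by the entries of a matrix of $\theta(y)$. For any ideal $K\subset J$, the corresponding map for the pair $(A/K,J/K)$ with its zero structure is the reduction of $\theta(y)$ modulo $K$. So Theorem \ref{gm}(b) and the definition of $\Z(y)$ give
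\[
I(y)\subset K\iff y\text{ lifts to a homomorphism over }A/K\iff f_yA\subset K.
\]
Taking $K=f_yA$ shows that $I(y)\subset f_yA\subset J$. We may then take $K=I(y)$, and we find that $I(y)=f_yA$.

The functor $\DD$ is $\OO_F$-linear, so $\theta(\varpi x)=\varpi\theta(x)$. Hence $f_{\varpi x}A=\varpi fA$. This holds for every $k$, and $f_{\varpi x}=fd_{\varpi x}$, so Krull's intersection theorem gives
\[
(fd_{\varpi x},\,f^q)=(\varpi f,\,f^q)\qquad\text{in }R.
\]
Since $R$ is a domain and $f\neq0$, we can cancel $f$:
\[
(d_{\varpi x},\,f^{q-1})=(\varpi,\,f^{q-1}).
\]
Thus $d_{\varpi x}$ and $\varpi$ generate the same ideal of $R/(f^{q-1})$. In a local ring, two generators of a principal ideal differ by a unit. Any lift of this unit to $R$ is the required $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\D(x)\subset\Z(x)$, all the assertions can be checked at a point $z\in\Z(x)(\FF)$.

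Suppose first that $z\notin\Z(\varpi^{-1}x)(\FF)$. Then $\D(x)$ and $\Z(x)$ agree near $z$, which gives (i) and (iii) at $z$. By Proposition \ref{primitive}, their equation lies in $\m\setminus\m^2$. By Lemma \ref{algebra}, $\D(x)$ is regular at $z$, and it is formally smooth of relative dimension $n-2$ there exactly when $z$ lifts to $\Z(x)(W_2)$. This gives (ii) at $z$.

Suppose now that $z\in\Z(\varpi^{-1}x)(\FF)$. Apply Theorem \ref{congruence} to $\varpi^{-1}x$. Since $f_{\varpi^{-1}x}\in\m$ and $q-1\geq2$, we obtain
\[
d_x\equiv u\varpi\pmod{\m^2},\qquad u\in R^\times.
\]
Hence $z\in\D(x)(\FF)$, and by Lemma \ref{algebra} the divisor $\D(x)$ is regular but not formally smooth at $z$. This gives (i) and (ii) at $z$. Finally, $d_x$ and its multiple $f_x$ both lie in $\varpi R+\m^2$. So $\Tgt_z(\D(x)_{\FF})$ and $\Tgt_z(\Z(x)_{\FF})$ both equal $\Tgt_z(\N_{\FF})$, which gives (iii).
\end{proof}

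\end{document}
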